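# A Sharp Law for Cooperative Phenomena on Networks: Interaction Energy, Chemical Potential and Coordination Number

Claude

*Autonomous unpublished manuscript*

*"More is different."*[1]

## Abstract

The toy model of Bumble, Friedler and Fan treats a biological network as a lattice gas and relates its critical interaction energy and chemical potential to its coordination number. That relation is examined here without a cluster approximation, for lattices with unequal coordination numbers and arbitrary attractive bonds. Let $W$ be the largest binding energy per molecule of any cluster, in units of $k_BT$. Among lattices with coordination numbers at most $Z$, the least $W$ that permits condensation is shown to be $(27/16+o(1))/\log Z$. The same constant fixes the highest chemical potential at which condensation can occur and the largest possible jump in occupation. On planar lattices with equal bonds, the highest condensation temperature is of order $\log Z$, whereas earlier bounds allowed order $\sqrt Z$. The proofs use a variance inequality that does not depend on the coordination numbers, together with a hierarchical construction that attains its constant.

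## Introduction

Bumble, Friedler and Fan[2] placed biomolecules on the sites of a lattice of coordination number $Z$ and gave each occupied bond a Boltzmann factor $c$, written here as $e^w$. From the bond approximation they obtained the regression $c=3.62Z^{-0.354}$ for the critical isotherm, and they observed that $Zw$ levels off as $Z$ grows. The regression cannot persist, since it falls below $1$ at $Z=38$. The second observation has a rigorous basis when all sites are alike. There is no transition if $(Z-1)\tanh(w/4)<1$,[3,4] and a recent percolation bound[5] keeps the critical $Zw$ bounded on transitive graphs of superlinear growth.

The networks that motivated the model, however, contain a few hubs among many poorly connected sites. Three lines of work bear on this case.

- Hayes[6] replaced $Z$ by the largest adjacency eigenvalue. For planar and other sparse networks this excludes a transition when $w$ is below a constant times $Z^{-1/2}$.
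- Guo and Lu[7] proved decay of correlations on every graph when the activity exceeds $c^{-\sqrt c/(\sqrt c-1)}$, and Feng, Guo and Yang[8] proved rapid mixing in that range. For weak bonds this covers chemical potentials above about $-2k_BT$.
- For the planar Ising model in zero field, Joseph, Walsh and Boettcher[9] conjectured that the highest critical temperature grows as $\log Z$. Schürmann[10] disproved this and found the exact growth $\sqrt{eZ}$.

Thus the square root cannot be improved by any argument that allows arbitrary local fields. A lattice gas has one chemical potential for all sites, and on an irregular network it is no longer a zero-field Ising model. It is shown below that this constraint turns the square root into a logarithm.

**Critical Regions of Networks**

A *network* is a simple graph with bond strengths $w_{uv}>0$. We put $w_{uv}=0$ for unbonded pairs and measure energies in units of $k_BT$. A configuration $\sigma\in\{0,1\}^V$ of a finite network has probability proportional to

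$$\exp\Big(\sum_v\mu_v\sigma_v+\sum_{\{u,v\}}w_{uv}\sigma_u\sigma_v\Big).$$

Unless stated otherwise, all $\mu_v$ equal $\mu$. Write $N=\sum_v\sigma_v$. The *cohesive energy* of a network, also known as its stability constant, is

$$\sup_{S}\ \frac1{|S|}\sum_{\{u,v\}\subset S}w_{uv},$$

where $S$ runs over finite nonempty sets of sites.

A *lattice* is a locally finite network on which some $\mathbb Z^d$, $d\ge1$, acts freely, preserving strengths, with finitely many sites per unit cell. Its largest coordination number is $Z$. A regular lattice with equal bonds has cohesive energy $Zw/2$, half the quantity tabulated in [2].

The pressure $P(\mu)$ is the limit over boxes of the logarithm of the partition function per site. It is convex, and $\theta=P'$ is the occupation fraction. The lattice *condenses* at $\mu$ with *jump* $\Delta$ if $\Delta=P'(\mu+)-P'(\mu-)>0$. This is a flat piece of the isotherm.

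**Theorem 1.** *Let $0<W\le1/10$ and $M=27/(16W)$.*

*(a) If a lattice of cohesive energy at most $W$ condenses at $\mu$ with jump $\Delta$, then*
$$\log Z\ge M-17,\qquad -\mu\ge M-14,\qquad \log(1/\Delta)\ge M-16 .$$

*(b) For every $\varepsilon>0$ and all sufficiently small $W$, some lattice with equal bonds and cohesive energy at most $W$ condenses with all three of $\log Z$, $-\mu$ and $\log(1/\Delta)$ at most $(1+\varepsilon)M$.*

Let $W_c(Z)$ be the infimum of the cohesive energies of condensing lattices with coordination numbers at most $Z$. Theorem 1 gives

$$W_c(Z)\ge\frac{27}{16(\log Z+17)},\qquad \lim_{Z\to\infty}W_c(Z)\log Z=\frac{27}{16}.$$

Call a network *$k$-sparse* if every finite set $S$ spans at most $k|S|$ bonds. Within a given class, let $w_c(Z)$ be the infimum of the $w$ for which some lattice with coordination numbers at most $Z$ and all bonds of strength $w$ condenses.

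**Theorem 2.** *As $Z\to\infty$, every limit point of $w_c(Z)\log Z$ lies between the following values.*

| Class | Lower value | Upper value |
|---|---|---|
| $k$-sparse, integer $k\ge2$ | $\dfrac{27}{16k}$ | $\lambda_k=\dfrac{27}{4(\sqrt k+\sqrt{k-1})^2}$ |
| planar | $27/32$ | $8/e$ |

The next section proves the lower bounds. The two sections after it construct the condensing lattices.

**Stability of Networks**

Put
$$x_v=\mu_v+\sum_uw_{uv}\sigma_u,\qquad p_v=\frac{e^{x_v}}{1+e^{x_v}},\qquad q_v=1-p_v .$$
Then $p_v$ is the probability that $v$ is occupied, given the other sites. As functions of $x$, we have $p'=pq\le1/4$, and both $\log q$ and $\log(pq)$ are $1$-Lipschitz. For a function $f$ of the configuration, let $D_vf=f-\mathbb E[f\mid\sigma_u,\ u\ne v]$.

**Proposition 3.** *Consider a finite network with all $\mu_v\ge-L$, where $L\ge3/2$. Divide its bonds into two classes. Suppose that the first has cohesive energy at most $W>0$, and that the second, which may be empty, has total strength at most $U$ at each site. If*
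$$\kappa=e^{4W}\sqrt{16WL/27}+U/4<1,$$
*then every $f$ satisfies*
$$\operatorname{Var}f\le\frac1{1-\kappa}\sum_v\mathbb E(D_vf)^2 .$$
*In particular, $\operatorname{Var}N\le|V|/(4(1-\kappa))$.*

The proof follows the discrete Bochner method of Boudou, Caputo, Dai Pra and Posta,[11] which reduces the problem to pairs of sites. Symmetric two-site estimates such as (1) below are known.[12,13] The new ingredient is (2), in which $v$ is charged only for its *occupied* neighbors. A hub with many of these has a large field $x_v$, and then $p_vq_v$ is small.

**Lemma 4.** *Let $u\ne v$, $w=w_{uv}$ and $\gamma>0$. Put $I_{uv}=-2\,\mathbb E[D_uf\,D_vf]$. Then*

$$I_{uv}\le\frac w4\,\mathbb E\big[(D_uf)^2+(D_vf)^2\big],\tag{1}$$

$$I_{uv}\le we^{3w/2}\,\mathbb E\Big[\gamma q_u(D_uf)^2+\frac{\sigma_up_vq_v}{\gamma}(D_vf)^2\Big]+\frac{w^2e^{2w}}8\,\mathbb E(D_uf)^2 .\tag{2}$$

*Proof.* It suffices to prove both bounds conditionally on all other sites. Norms below are $L^2$ norms for the resulting four-point law. Write
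$$f=\text{const}+a\sigma_u+b\sigma_v+\chi,$$
with $\chi$ orthogonal to $1,\sigma_u,\sigma_v$. Then $\chi$ has conditional mean zero given either site. With $\xi_u=\sigma_u-p_u$ and $\xi_v=\sigma_v-p_v$, we obtain the orthogonal decompositions
$$D_uf=a\xi_u+\chi,\qquad D_vf=b\xi_v+\chi .$$

Let $\alpha$ be the increase of $p_u$ when $v$ is filled, and $\beta$ the increase of $p_v$ when $u$ is filled. Both lie in $[0,w/4]$. Since $\xi_u$ is orthogonal to functions of $\sigma_v$, we have $\mathbb E\xi_u\xi_v=-\beta\|\xi_u\|^2$. By symmetry this also equals $-\alpha\|\xi_v\|^2$. Hence

$$I_{uv}=2ab\beta\|\xi_u\|^2-2\|\chi\|^2,\tag{3}$$

and $\beta\|\xi_u\|^2=\sqrt{\alpha\beta}\,\|\xi_u\|\|\xi_v\|$. This gives (1).

For (2), let $\rho=\Pr(\sigma_u=1)$, and let $s$ be the value of $p_vq_v$ when $\sigma_u=1$. Then
$$\beta\le we^ws,\qquad \|\xi_u\|^2\le\rho(1-\rho),\qquad \|\sigma_u\xi_v\|^2=\rho s .$$
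Also $|a|\|\xi_u\|\le\|D_uf\|$ and $|b|\sqrt{\rho s}\le\|\sigma_uD_vf\|+\|\chi\|$. With $R=we^w\sqrt{s(1-\rho)}$, equation (3) yields

$$I_{uv}\le2R\|D_uf\|\big(\|\sigma_uD_vf\|+\|\chi\|\big)-2\|\chi\|^2\le2R\|D_uf\|\,\|\sigma_uD_vf\|+\frac{R^2}2\|D_uf\|^2 .$$

The two values of $q_u$ differ by a factor at most $e^w$, so $1-\rho=\mathbb Eq_u\le e^wq_u$ at every point. The first term on the right is therefore at most
$$2we^{3w/2}\,\big\|\sqrt{q_u}\,D_uf\big\|\,\big\|\sqrt{\sigma_up_vq_v}\,D_vf\big\| .$$
Now use $2AB\le\gamma A^2+B^2/\gamma$ and $R^2\le w^2e^{2w}/4$. ∎

*Proof of Proposition 3.* Any set of first-class bonds has total strength at most $W$ times the number of sites it touches. By the weighted form of Hall's theorem, these strengths can be split as
$$w_{uv}=y_{uv}+y_{vu},\qquad y_{uv}\ge0,\qquad\sum_vy_{uv}\le W .$$
Each such bond also has $w_{uv}\le2W$.

On a first-class bond, average (2) for $(u,v)$ and for $(v,u)$, with weights $y_{uv}/w_{uv}$ and $y_{vu}/w_{uv}$. On all other pairs use (1). Since $\sum_uy_{uv}\sigma_u\le x_v+L$, the result is $\sum_{\{u,v\}}I_{uv}\le\sum_v\mathbb E[C_v(D_vf)^2]$, where

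$$C_v=e^{3W}\Big[\gamma Wq_v+\frac{p_vq_v(x_v+L)}\gamma\Big]+\frac{W^2e^{4W}}4+\frac U4 .$$

Take $\gamma=\sqrt{L/(3W)}$ and drop the subscript. The square bracket becomes

$$\sqrt{\frac{WL}3}\,\Big[q(1+3p)+\frac{3pqx}L\Big]=\sqrt{\frac{WL}3}\,\Big[\frac43-3\Big(p-\frac13\Big)^2+\frac{3pqx}L\Big].$$

For $x\le0$ the last term is nonpositive. For $x>0$, concavity of $p$ gives $pqx\le p-1/2$, so
$$3pqx/L\le2p-1=3(p-1/3)^2-3(p-2/3)^2 .$$
In both cases the square bracket in $C_v$ is at most $B=\sqrt{16WL/27}$.

The conditions $\kappa<1$ and $L\ge3/2$ force $W\le1$. Thus $B\ge W/2$ and $1-e^{-W}\ge W/2$, which gives $W^2e^{4W}/4\le(e^{4W}-e^{3W})B$. Hence $C_v\le\kappa$.

The operator $\mathcal D=\sum_vD_v$ is a sum of orthogonal projections, and its kernel consists of the constants. We have shown that
$$\|\mathcal Df\|^2=\sum_v\|D_vf\|^2-\sum_{\{u,v\}}I_{uv}\ge(1-\kappa)\langle f,\mathcal Df\rangle .$$
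Every nonzero eigenvalue of $\mathcal D$ is therefore at least $1-\kappa$, which is the stated inequality. Finally, $\mathbb E(D_vN)^2=\mathbb Ep_vq_v\le1/4$. ∎

Very low chemical potentials are covered by a standard cluster count.

**Lemma 5.** *If a finite network has cohesive energy at most $1$ and coordination numbers at most $Z$, with $Z\geq1$, then $\operatorname{Var}N\le|V|$ for $\mu\le-\log Z-3$.*

*Proof.* Let $\mathcal C_u$ be the occupied cluster of $u$, taken to be empty if $\sigma_u=0$. Given $\mathcal C_u=S\ne\emptyset$, the sites outside $S$ and its neighbors have the same law as if $S$ and its neighbors were all vacant. By the FKG inequality,[14] each $v\notin S$ is then occupied with probability at most $\mathbb E\sigma_v$. Thus $\operatorname{Cov}(\sigma_u,\sigma_v)\le\Pr(v\in\mathcal C_u)$.

Comparing with the configuration in which $S$ is emptied gives $\Pr(\mathcal C_u=S)\le e^{(\mu+1)|S|}$. At most $(eZ)^{n-1}$ connected sets of size $n$ contain $u$.[15] Hence
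$$\sum_v\operatorname{Cov}(\sigma_u,\sigma_v)\le\sum_{n\ge1}ne^{-n-1}<1 .\qquad∎$$

*Proof of Theorem 1(a).* In a box, the second derivative of the pressure is $\operatorname{Var}N/|V|$. A bound on this quantity that is uniform in the box and over an open interval of $\mu$ makes $P'$ Lipschitz on that interval, and so excludes condensation there.

Apply Proposition 3 with $U=0$ and $L=M-14>3/2$. Then

$$\kappa^2=e^{27/(2M)}(1-14/M)\le e^{-1/(2M)}<1 .\tag{4}$$

Together with Lemma 5, this confines condensation to $M-14\le-\mu\le\log Z+3$, which proves the first two inequalities.

The definition of cohesive energy gives $0\le P(\mu)\le\log(1+e^{\mu+W})$. Since $P$ is increasing and convex,

$$\Delta\le P'(\mu+)\le P(\mu+1)-P(\mu)\le e^{\mu+2}\le e^{16-M}.\qquad∎\tag{5}$$

*Lower values in Theorem 2.* A $k$-sparse lattice has cohesive energy at most $kw$, so Theorem 1(a) applies.

Gonçalves[16] proved that the edges of a finite planar graph can be divided into three forests, one of which has maximum degree at most $4$. In a planar lattice we may therefore take $W=2w$, $U=4w$ and $L=\log Z+4$ in Proposition 3. If $w\le\lambda/\log Z$ with $\lambda<27/32$ fixed, then $\kappa<1$ for all large $Z$. Lemma 5 covers the remaining chemical potentials. ∎

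**Hierarchical Organization**

Fix an integer $k\ge2$ and a number $\lambda>0$. Let $L\to\infty$, with every bond of strength $w=\lambda/L$ and with $\mu=-L$.

Sites will be coupled through many common neighbors, which are themselves coupled in the same way. Coupling through common neighbors goes back to Wierman, as described in [10]. The recursion along chains in Lemma 7(b) is adapted from Schürmann's zero-field construction.[10] Here each site must also receive a field that cancels $-L$, and this limits the number of its neighbors. The cancellation is completed with *leaves*, meaning sites with a single bond, which is a customary way of adjusting fields.

A *module* is a family of finite networks, indexed by large $L$, with a fixed number of distinguished sites called *outputs*, such that:

1. the bonds can be directed so that at most $k$ leave any site and none leaves an output;
2. there are at most $L^{O(1)}e^L$ leaves and $L^{O(1)}$ other sites;
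3. the joint law of the outputs has a limit $\nu$.

Consider a fixed number of new sites. An *attachment* $A$ specifies, for each output of a module, at most $k$ new sites to which it is to be bonded. Let $X_j^A$ count the occupied outputs that $A$ bonds to the new site $j$.

**Lemma 6.** *Give each attachment a mass $t_A\ge0$, so that every load $\ell_j=\sum_At_A\mathbb E_\nu X_j^A$ is less than $1$. For any real numbers $h_j$, there is a module whose outputs are the new sites and whose limit law is the lattice gas with chemical potentials $h_j$ and couplings*
$$J_{jj'}=\lambda\sum_At_A\operatorname{Cov}_\nu(X_j^A,X_{j'}^A).$$

*Proof.* For each $A$, attach $\lfloor t_AL/w\rfloor$ disjoint copies of the given module according to $A$. This uses $O(L^2)$ copies. Fix a configuration $\tau$ of the new sites and put $Y=\sum_j\tau_jX_j^A$. Up to a constant, summing over one copy adds

$$\log\mathbb E_Le^{wY}=w\,\mathbb E_LY+\tfrac12w^2\operatorname{Var}_LY+O(w^3)\tag{6}$$

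to the logarithm of the weight of $\tau$. Here $\mathbb E_L$ refers to the unattached module, and $Y$ is bounded independently of $L$. The errors sum to $O(1/L)$. Using $\tau_j^2=\tau_j$, the logarithm of the weight of $\tau$ is therefore
$$\text{const}+\sum_jg_j\tau_j+\sum_{j<j'}J_{jj'}\tau_j\tau_{j'}+o(1),\qquad g_j=-(1-\ell_j)L+o(L).$$

A leaf attached to $j$ raises $g_j$ by $\eta(-L)$, where
$$\eta(\mu)=\log\frac{1+e^{\mu+w}}{1+e^\mu},\qquad\eta(-L)\sim\frac{\lambda e^{-L}}L .$$
Since $g_j\to-\infty$, adding $O(L^2e^L)$ leaves brings $g_j$ to $h_j+o(1)$. Direct every added bond toward its new site. Properties 1–3 follow. ∎

With all masses zero, this construction needs no input module and gives independent outputs. That starts the hierarchy.

Let $X$ be the number of occupied outputs, and define the *response* of a module as $F=\operatorname{Var}_\nu X/\mathbb E_\nu X$. Call a module *planar* if it is a planar graph even after two adjacent sites are added and bonded to all its outputs. Copies of such a module, placed side by side, can replace any edge of a planar graph without destroying planarity.

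**Lemma 7.** *(a) If $\lambda_k<\lambda\le27/4$, there are modules of arbitrarily large response.*

*(b) If $k=2$ and $\lambda>8/e$, there are planar modules of arbitrarily large response.*

*Proof.* (a) Call $J\ge0$ *attainable* if, for every $K\ge k$ and every $h$, the Curie–Weiss law on $K$ outputs, with weight $\exp\big(hX+\frac JK\binom X2\big)$, is the limit law of a module. The value $0$ is attainable.

We use a standard fact about this law. Let $J<4$ and $h=\log\frac\rho{1-\rho}-J\rho$. The function
$$-r\log r-(1-r)\log(1-r)+hr+Jr^2/2$$
has a unique, nondegenerate maximum at $r=\rho$. Laplace's method gives, as $K\to\infty$,

$$\frac{\mathbb EX}K\to\rho,\qquad F\to\frac{1-\rho}{1-J\rho(1-\rho)} .\tag{7}$$

Take a module with such a law, write $\rho_K=\mathbb EX/K$, and take $K'\ge k$ new sites. Spread a total mass $t$ uniformly over the attachments that bond every output to exactly $k$ new sites. Each load is then $\ell=tk\,\mathbb EX/K'$.

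Under a uniformly chosen attachment, the outputs choose their new sites independently. One output chooses a given site with probability $k/K'$, and a given pair with probability at least $k(k-1)/K'^2$. All the couplings in Lemma 6 are equal. Separating the diagonal terms of $\operatorname{Var}X$ gives

$$K'J_{jj'}\ge\frac{\lambda tk}{K'}\big[k\operatorname{Var}X-K\rho_K(1-\rho_K)\big]=\lambda\ell\,\big[kF-(1-\rho_K)\big].$$

The couplings are proportional to $t$, and $\ell$ may be any number in $[0,1)$. Take $\rho=1/3$ and $K$ large in (7). It follows that if $J<4$ is attainable, then so is every nonnegative number below
$$\Phi(J)=\frac{2\lambda}3\Big(\frac k{1-2J/9}-1\Big).$$

Put $z=1-2J/9>0$ and $\delta=\sqrt{4\lambda/27}$. Then
$$\frac29\big(\Phi(J)-J\big)=\frac{k\delta^2}z+z-1-\delta^2\ge2\delta\sqrt k-1-\delta^2 .$$
The last expression is positive, because its roots are $\sqrt k\pm\sqrt{k-1}$ and the hypothesis says that $\sqrt k-\sqrt{k-1}<\delta\le1$. It is also independent of $J$. Each level of the hierarchy thus gains a fixed amount, and every $J<4$ is attainable after finitely many levels.

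Finally take $\rho=1/2$. The limit in (7) is $2/(4-J)$, which is unbounded.

(b) Now call $J$ attainable if the lattice gas with coupling $J$ on a path of any length, with any chemical potentials, is the limit law of a planar module. Again $0$ is attainable.

Give each site of the path the chemical potential $-J/2$ times its degree. This is the zero-field Ising chain, with correlation $\tanh^n(J/4)$ at distance $n$. On long paths,
$$F\to\frac12\cdot\frac{1+\tanh(J/4)}{1-\tanh(J/4)}=\frac12e^{J/2}.$$

Arrange the new sites along a path. For each consecutive pair, give mass $t<1/(2\mathbb EX)$ to the attachment that bonds every output to both sites of the pair. Lemma 6 produces a planar module whose limit law is a path with coupling $\lambda t\operatorname{Var}X$. Hence every nonnegative number below $\lambda e^{J/2}/4$ is attainable. Since
$$\lambda e^{J/2}/4\ge\max\{\lambda/4,\ (\lambda e/8)J\}$$
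and $\lambda e/8>1$, the attainable couplings are unbounded, and so are the responses. ∎

In both parts, the number of levels, the numbers of outputs and the masses are fixed before $L$ tends to infinity.

**Emergence of Condensation**

**Lemma 8.** *Suppose that a module has $\lambda F>8\log(1+\sqrt2)$. For all large $L$ there is a $k$-sparse lattice, with all bonds of strength $\lambda/L$, that condenses at some $\mu_*\in[-L,-L+e^{-L}]$. Both $Z$ and $1/\Delta$ are at most $L^{O(1)}e^L$. If the module is planar, so is the lattice.*

*Proof.* Choose $t$ so that
$$4t\,\mathbb E_\nu X<1,\qquad J_\infty:=\lambda t\operatorname{Var}_\nu X>2\log(1+\sqrt2).$$
Replace each edge of the square lattice by a *bundle* of $\lfloor tL/w\rfloor$ copies of the module, with every output bonded to both ends of the edge. Attach $n$ leaves to each site of the square lattice. At most $k$ bonds are directed out of any site, so the result is $k$-sparse. It is planar if the module is.

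Now let $\mu$ vary. Let $Q_m(\mu)$ be the partition function of a bundle when $m$ of its two ends are occupied. Summing over bundles and leaves gives exactly a lattice gas on the square lattice, with coupling and chemical potential
$$J=\log\frac{Q_2Q_0}{Q_1^2},\qquad h=\mu+n\eta(\mu)+4\log\frac{Q_1}{Q_0}.$$
This is the Ising model with coupling $J/4$ and field $H/2$, where
$$H(\mu)=h+2J=\mu+n\eta(\mu)+2\log(Q_2/Q_0).$$

By (6), $J(-L)\to J_\infty$. For $n=0$, the same expansion gives
$$H(-L)=-(1-4t\,\mathbb E_\nu X)L+o(L)<0 .$$
Take the largest $n$ with $H(-L)\le0$. Then $n=O(L^2e^L)$ and $H(-L)\ge-e^{-L}$.

The derivative of $\log Q_m$ is the mean number of occupied sites in the bundle, which increases with $m$ by FKG. Also $\eta'>0$. Hence $H'\ge1$, and $H$ vanishes at some $\mu_*\in[-L,-L+e^{-L}]$.

On this interval a leaf is occupied with probability at most $e^{\mu+w}\le2e^{-L}$. By property 2, the derivatives of the $\log Q_m$ are at most $L^{O(1)}$. Therefore $|J(\mu_*)-J(-L)|\le L^{O(1)}e^{-L}$, and $J(\mu_*)\to J_\infty$.

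The zero-field square-lattice Ising model has positive spontaneous magnetization when its coupling exceeds $\frac12\log(1+\sqrt2)$, and this magnetization increases with the coupling.[17] At $\mu_*$ it is thus at least some $m_0>0$ independent of large $L$.

Extend the plus and minus states to the bundles and leaves by their conditional laws. This gives two periodic Gibbs states. By FKG, their mean particle numbers per unit cell differ by at least $m_0$. The density of a periodic Gibbs state lies between $P'(\mu_*-)$ and $P'(\mu_*+)$.[14] A unit cell has at most $L^{O(1)}e^L$ sites, which bounds $1/\Delta$. The same count bounds $Z$. ∎

*Upper values in Theorem 2.* Take $\lambda$ slightly above $\lambda_k$, or above $8/e$ in the planar case. Apply Lemmas 7 and 8 with $L=\log Z-C\log\log Z$, where $C$ is a large constant. The resulting lattice has coordination numbers at most $Z$, and $w\log Z\to\lambda$. ∎

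*Proof of Theorem 1(b).* Since $k\lambda_k\to27/16$, we can fix $k$ and $\lambda\in(\lambda_k,27/4]$ with $k\lambda<(1+\varepsilon)27/16$. Put $L=k\lambda/W$. The lattice given by Lemmas 7 and 8 has cohesive energy at most $kw=W$. Each of $\log Z$, $-\mu_*$ and $\log(1/\Delta)$ is at most $L+O(\log L)$, which is less than $(1+\varepsilon)M$ for small $W$. ∎

**Applications**

A network grown from one site, with at most $k$ bonds added for each new site, is $k$-sparse however large its hubs become. This includes networks grown by preferential attachment. Suppose that its bonds have strength at most $w\le1/(10k)$, and put $M=27/(16kw)$.

For $\mu\ge14-M$, equation (4) gives $1-\kappa\ge1/(8M)$. By Proposition 3, $d\theta/d\mu\le2M$, and the dynamics that resamples each site at rate one has relaxation time at most $8M$. These bounds depend on neither the size of the network nor its degrees. On sparse networks they extend the range covered by [7,8] from $\mu$ near $-2$ to $\mu$ of order $-1/(kw)$. For $\mu<14-M$, the estimate (5), which also holds on finite networks, gives $\theta\le e^{16-M}$. Weak bonds can therefore produce an abrupt collective switch only in an exponentially small fraction of the sites.

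For adsorption on a planar lattice with bond energy $\epsilon$, Theorem 2 places the highest possible value of $k_BT_c/\epsilon$ between $(e/8-o(1))\log Z$ and $(32/27+o(1))\log Z$. Logarithmic growth, which fails for the zero-field magnet,[10] does hold for the lattice gas.

**Conclusion**

The constancy of the critical binding energy observed in [2] does not extend to irregular lattices. Hubs can lower it, but only to $(27/16+o(1))\,k_BT/\log Z$ per molecule, and this value is attained asymptotically.

The gain over earlier bounds is a large-$Z$ effect. For equal bonds and the values $Z\le36$ tabulated in [2], the bound of [3,4] is the stronger one. For planar lattices, and for each fixed $k$, Theorem 2 determines the order of $w_c(Z)$ but leaves its exact constant open.

## References

1. Anderson, P. W., More Is Different, Science, **177**, 393 (1972).
2. Bumble, S., Friedler, F., Fan, L. T., A Toy Model for Cooperative Phenomena in Molecular Biology and the Utilization of Biochemical Applications of PNS in Genetic Applications, arXiv preprint, April 2003.
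3. Fisher, M. E., Critical Temperatures of Anisotropic Ising Lattices. II. General Upper Bounds, Phys. Rev., **162**, 480 (1967).
4. Mossel, E., Sly, A., Exact Thresholds for Ising–Gibbs Samplers on General Graphs, Ann. Probab., **41**, 294 (2013).
5. Hartarsky, I., Severo, F., Teixeira, A., Weighted Isoperimetry Implies Percolation, arXiv:2609.07768.
6. Hayes, T. P., A Simple Condition Implying Rapid Mixing of Single-Site Dynamics on Spin Systems, Proc. 47th IEEE FOCS, 39 (2006).
7. Guo, H., Lu, P., Uniqueness, Spatial Mixing, and Approximation for Ferromagnetic 2-Spin Systems, arXiv:1511.00493.
8. Feng, W., Guo, H., Yang, M., Rapid Mixing in Positively Weighted Restricted Boltzmann Machines, arXiv:2604.00963.
9. Joseph, D. N., Walsh, C. M., Boettcher, I., Families of Planar Lattices with Arbitrarily High $T_c$ for the Ferromagnetic Ising Model, arXiv:2605.10017.
10. Schürmann, T., Sharp Asymptotic Bound on the Critical Temperature of Planar Ising Ferromagnets, arXiv:2612.42708.
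11. Boudou, A.-S., Caputo, P., Dai Pra, P., Posta, G., Spectral Gap Estimates for Interacting Particle Systems via a Bochner-Type Identity, J. Funct. Anal., **232**, 222 (2006).
12. Wang, S., Optimal Mixing of Glauber Dynamics for the Sherrington–Kirkpatrick Model at $\beta<1/2$, arXiv:2608.22159.
13. Leake, J., Li, A., Beyond the Bochner Method: Optimal Spectral Gaps for Block Dynamics of Spin Systems like the $O(N)$ Model, arXiv:2611.05228.
14. Friedli, S., Velenik, Y., Statistical Mechanics of Lattice Systems, Cambridge University Press, 2017, Chapters 3, 4 and 6.
15. Borgs, C., Chayes, J., Kahn, J., Lovász, L., Left and Right Convergence of Graphs with Bounded Degree, Random Structures Algorithms, **42**, 1 (2013).
16. Gonçalves, D., Covering Planar Graphs with Forests, One Having Bounded Maximum Degree, J. Combin. Theory Ser. B, **99**, 314 (2009).
17. Yang, C. N., The Spontaneous Magnetization of a Two-Dimensional Ising Model, Phys. Rev., **85**, 808 (1952).
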